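\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\mean}{mean}

\begin{document}
\title[One-relator groups and finite $p$-groups]{Every torsion-free one-relator group embeds into a Hamming ultraproduct of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that, for every prime $p$, a torsion-free one-relator
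group has sofic approximations which generate finite $p$-groups. If the relator
is the $m$-th power of a word which is not a proper power, such approximations
exist exactly when $m$ is a power of $p$, and finite solvable groups always
suffice. This strengthens R\u{a}dulescu's theorem that the group
$\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ is hyperlinear and Son's recent
theorem that one-relator groups are sofic. We introduce a class of groups,
called tower-sofic, and prove that it is closed under one-relator products. We
also prove that a one-relator product of arbitrary sofic (or hyperlinear) groups
is sofic (or hyperlinear), provided the relator does not degenerate in some
tower-sofic quotients of the factors.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask which finite groups are needed to approximate a one-relator
group. R\u{a}dulescu \cite{Ra} introduced hyperlinear groups and embedded the von
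Neumann algebra of $\langle a,b\mid ab^{3}a^{-1}=b^{2}\rangle$ into $R^{\omega}$.
That group is residually solvable, hence sofic, and Brown asked whether all
one-relator groups are sofic (see \cite{Pe} for both points). After partial
results such as \cite{Be}, the question was answered by Son \cite{So}, who built
on work of Poulin and Wr\'obel \cite{PW}. Son also treats reducible presentations
without proper powers, with a power allowed in the last relator. The permutations
in \cite{So} come from the soficity of treeable equivalence relations, and no
information is obtained about the groups they generate.

We prove that for a torsion-free one-relator group these groups can be taken to
be finite $p$-groups, for any prescribed prime $p$. The same holds for reducible
presentations without proper powers. For one-relator groups with torsion we
determine exactly which primes are possible (Theorem \ref{main}).

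This is much more restrictive than soficity. A nontrivial finitely generated
perfect group cannot be approximated by finite solvable groups, whatever
invariant metrics are used \cite{NST}, and an earlier example of Howie \cite{Ho2}
shows that the result already fails for two relators. Nor can the approximations
be homomorphisms, since there is a non-cyclic torsion-free one-relator group with
only cyclic finite quotients \cite{Ba}. In terms of a free group $F$, our result
has the following consequence. If $w\in F$ is not a proper power and
$g\notin\ncl{w}$, then for every $k$ and $p$ there is a finite $p$-quotient of
$F$ in which $g$ is not a product of $k$ conjugates of $w^{\pm1}$.

We also enlarge the class of groups covered. We work with groups approximable by
iterated periodic wreath products of $\Z$, which we call tower-sofic. All
residually torsion-free nilpotent groups are of this kind, and we prove that the
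class is closed under one-relator products. More generally, the factors may be
arbitrary sofic or hyperlinear groups, as long as the relator remains
nondegenerate in tower-sofic quotients of them (Theorem \ref{product}). For
instance, it is enough to have homomorphisms of the factors to $\Z$ which kill no
coefficient and do not turn the relator into a proper power. The factors may thus
contain $\Z^{3}$ or infinite Kazhdan groups. Theorems 1.1--1.3 of \cite{So} follow
from our results.

The proof goes back to the rewriting method of Magnus, as extended to one-relator
products by Brodski\u{\i} \cite{Br} and Howie \cite{Ho1}. That method uses
characters of the subgroups generated by the coefficients, and these need not
extend to the factors. In \cite{PW,So} the difficulty is met by coinduction,
which is not available within $p$-groups. We use instead the characters which a
wreath product supplies at each of its vertices, and we synchronize those of the
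two factors by interleaving their levels (Lemma \ref{interleave}). This step was
suggested by Higman's work on amalgams of $p$-groups \cite{Hi}. Our
approximations are kept faithful by a cocycle with values in a group lying over
the given one, a device also used in \cite{So}. The condition that the subwords of
a relator survive in a quotient appears in Linton's work \cite{Li2}.

In the last section we pass to crossed products, and we show that a locally
indicable group need not be tower-sofic.\medskip

\emph{Definitions and Notations}: Permutations act on the right. The letter $F$,
with or without decorations, denotes a finitely generated free group with a fixed
basis. The Hamming length $\|g\|$ of a permutation of a finite set is the
proportion of points it moves.

Let $q\colon F\to\Gamma$ be a homomorphism, $S\subseteq F$ a finite set, and
$\eps>0$. A homomorphism $\rho$ from $F$ to a group with a length function is an
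\emph{$(S,\eps)$-approximation} of $q$ if, for $s\in S$,
\[
\|\rho(s)\|\le\eps\ \text{ when }q(s)=1,\qquad
\|\rho(s)\|\ge1-\eps\ \text{ when }q(s)\ne1 .
\]
The group $\Gamma$ is \emph{sofic} if for all $q,S,\eps$ there is such a $\rho$
with values in a finite symmetric group. We call $\Gamma$ \emph{$p$-sofic}, or
\emph{solvably sofic}, if moreover $\rho(F)$ can be chosen to be a $p$-group, or
a solvable group. A countable $p$-sofic group therefore embeds into a metric
ultraproduct of Sylow $p$-subgroups of symmetric groups. The group $\Gamma$ is
\emph{hyperlinear} if the von Neumann algebra of each finitely generated subgroup
embeds into $R^{\omega}$. All embeddings of algebras preserve the trace.

A group is \emph{locally indicable} if each nontrivial finitely generated
subgroup maps onto $\Z$. We use the following theorem of Howie \cite{Ho1} (see
also \cite[Theorem 3.1]{Li1}). Let $A,B$ be locally indicable, and let $w\in A*B$
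be cyclically reduced, of length at least two, and not a proper power. Then
$(A*B)/\ncl{w}$ is locally indicable, and no nonempty proper subword of $w$ is
trivial in it.

We also use a theorem of Brown, Dykema and Jung \cite{BDJ}: a tracial free product
of von Neumann algebras which embed into $R^{\omega}$, amalgamated over an
injective subalgebra, embeds into $R^{\omega}$.

\section{Towers of permutations}

In this section we define the approximating groups, list their elementary
properties, and prove the main theorems. A function on $\Z^{n}$ is \emph{periodic}
if it is invariant under $N\Z^{n}$ for some $N\ge1$. Periodic real functions have
a mean, and periodic sets have a density.

\begin{definition}
Let $\Lambda$ be a group and $n\ge0$. An element $g$ of $T_{n}(\Lambda)$ consists
of periodic functions
\[
d_{1}(g;\cdot),\dots,d_{n}(g;\cdot)\colon\Z^{n}\to\Z,\qquad
g[\,\cdot\,]\colon\Z^{n}\to\Lambda ,
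\]
where $d_{j}(g;z)$ depends only on $z_{1},\dots,z_{j-1}$. The values $g[z]$ are the
\emph{entries} of $g$. We put $zg=z+(d_{1}(g;z),\dots,d_{n}(g;z))$ and identify $g$
with the permutation $(z,h)\mapsto(zg,h\,g[z])$ of $\Z^{n}\times\Lambda$. The length
$\|g\|$ is the density of
\[
\supp g=\{z\mid zg\ne z\text{ or }g[z]\ne1\}.
\]
We write $T_{n}$ when $\Lambda$ is trivial.
\end{definition}

These permutations form a group, in which
\begin{equation}\label{cocycle}
d_{j}(gh;z)=d_{j}(g;z)+d_{j}(h;zg),\qquad (gh)[z]=g[z]\,h[zg].
\end{equation}
They preserve density, so the length is subadditive and invariant under inversion
and conjugation. We have $T_{0}(\Lambda)=\Lambda$. For $n\ge1$ the function
$d_{1}(g;\cdot)$ is constant, and $d_{1}\colon T_{n}(\Lambda)\to\Z$ is a homomorphism.

\begin{definition}
A group $\Gamma$ is \emph{approximable over} $\Lambda$ if for all
$q\colon F\to\Gamma$, $S$ and $\eps$ there is an $(S,\eps)$-approximation of $q$ with
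values in some $T_{n}(\Lambda)$. It is \emph{tower-sofic} if it is approximable
over the trivial group.
\end{definition}

Three constructions will be used repeatedly.\smallskip

\emph{Leading characters.} Suppose that one of $g_{1},\dots,g_{l}$ moves $z$, and let
$j$ be the first coordinate of $z$ changed by one of them. The group they generate
fixes $(z_{1},\dots,z_{j-1})$. By \eqref{cocycle}, $d_{j}(\cdot\,;z)$ is a nonzero
homomorphism from this group to $\Z$. We call it the \emph{leading character} of
$g_{1},\dots,g_{l}$ at $z$.\smallskip

\emph{Sections.} Let $F$ act on $\Z^{n}$ through $T_{n}$, and let $N$ be a common
period for the basis elements. Let $F^{\sharp}$ be free on the symbols $f|_{z}$,
where $f$ is a basis element and $z\in(\Z/N)^{n}$. The \emph{sections}
$s|_{z}\in F^{\sharp}$ of $s\in F$ are defined by the rule
$(ss')|_{z}=s|_{z}\,s'|_{zs}$. A homomorphism
$\sigma\colon F^{\sharp}\to T_{n'}(\Lambda)$ \emph{assembles} to a homomorphism
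$\hat\sigma\colon F\to T_{n+n'}(\Lambda)$: the element $s$ acts on the first $n$
coordinates in the given way, and above $z$ it acts by $\sigma(s|_{z})$. Thus
\begin{equation}\label{assemble}
\|\hat\sigma(s)\|=\mean_{z\in\Z^{n}}
\begin{cases}1&\text{if }zs\ne z,\\ \|\sigma(s|_{z})\|&\text{if }zs=z.\end{cases}
\end{equation}
Conversely, every $\rho\colon F\to T_{n+n'}(\Lambda)$ is assembled from a
homomorphism $\rho^{\sharp}\colon F^{\sharp}\to T_{n'}(\Lambda)$. Here we use the
action of $\rho$ on the first $n$ coordinates, and $N$ is any common period of the
images of the basis elements. The same construction applies with a finite $F$-set
in place of $\Z^{n}$.\smallskip

\emph{Truncation.} Let $\rho\colon F\to T_{n}(\Lambda)$, let $N\ge1$ be arbitrary, and
put $\Omega=(\Z/N)^{n}$. For each basis element, evaluate its functions on the
representatives in $[0,N)^{n}$ and reduce the displacements modulo $N$. This
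defines a homomorphism $\rho_{N}\colon F\to\Lambda^{\Omega}\rtimes P$, where $P$ is the
iterated wreath product of $n$ copies of $\Z/N$. Lengths in
$\Lambda^{\Omega}\rtimes P$ are defined as before. For fixed $s$, the path of $s$
starting at $z$ stays in $[0,N)^{n}$ for all but a proportion $O(1/N)$ of the points
$z$. Hence $\|\rho_{N}(s)\|\to\|\rho(s)\|$ as $N\to\infty$.

\begin{proposition}\label{basic}
\mbox{}
\begin{enumerate}
\item[$\mathrm{(a)}$] Let $\Gamma$ be approximable over $\Lambda$. If $\Lambda$ is
tower-sofic, $p$-sofic, solvably sofic, sofic or hyperlinear, then so is $\Gamma$. In
particular, a tower-sofic group is $p$-sofic for every $p$.
\item[$\mathrm{(b)}$] Subgroups and direct limits of tower-sofic groups are
tower-sofic. So are residually tower-sofic groups, and groups with a tower-sofic
normal subgroup and torsion-free abelian quotient. In particular, free groups and
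all other residually torsion-free nilpotent groups are tower-sofic.
\item[$\mathrm{(c)}$] Each of the five classes in $\mathrm{(a)}$ is closed under
free products.
\item[$\mathrm{(d)}$] Tower-sofic groups are locally indicable.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\rho\colon F\to T_{n}(\Lambda)$ be an approximation. If $\Lambda$ is
tower-sofic, choose an approximation $\sigma$ of
$\rho^{\sharp}\colon F^{\sharp}\to\Lambda$ on the sections of $S$, and apply
\eqref{assemble}. In the next three cases, first truncate with $N$ a large power of
$p$ (of any prime, if none is specified), and then do the same. The resulting
permutations lie in the wreath product of $\sigma(F^{\sharp})$ with the $p$-group
$P$. This is a $p$-group, or solvable, whenever $\sigma(F^{\sharp})$ is. In the last
case, note that
\begin{equation}\label{unitary}
U(s)=\sum_{z\in\Omega}e_{z,zs}\otimes u_{\rho_{N}(s)[z]}
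\in M_{\Omega}(\mathbb{C})\otimes\mathcal{L}(\Lambda)
\end{equation}
is a unitary representation of $F$ with normalized trace $1-\|\rho_{N}(s)\|$.

(b) The first sentence follows from the definition. The product of actions on
$\Z^{n}$ and $\Z^{n'}$ is an action through $T_{n+n'}$, in which lengths $a$ and $b$
combine to $1-(1-a)(1-b)$. This gives the residual statement.

For extensions we may assume that $\Gamma$ is finitely generated and then, by
induction, that the quotient is $\Z$. Let $K$ be the kernel, let $t$ map to $1\in\Z$,
and let $\varphi\colon F\to\Z$ be induced by $q$. Define $\rho\colon F\to T_{1}(K)$ on
the basis, with period $N$, by $d_{1}\rho=\varphi$ and
$\rho(f)[i]=t^{i}q(f)t^{-i-\varphi(f)}$ for $0\le i<N$. For fixed $s$, the same
formula gives $\rho(s)[i]$ for all but a bounded number of these $i$. So $\Gamma$ is
approximable over $K$, and (a) applies.

(c) For hyperlinear groups use \cite{BDJ}. For the other classes we follow the idea
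of \cite{ES}. It suffices to approximate maps $F_{1}*F_{2}\to A*B$ induced by
$F_{1}\to A$ and $F_{2}\to B$. Choose approximations of these two maps, and let $F_{1}$
and $F_{2}$ act on the two factors of the product space. Attach free generators
$t_{z}$ to the points $z$ of this space. In the tower case, let $t_{z}$ depend only on
$z$ modulo a number larger than the displacements of all the syllables under
consideration. Give $a\in F_{1}$ trivial entries, and give $b\in F_{2}$ the entries
$t_{z}t_{zb}^{-1}$. This preserves the lengths of elements of $F_{1}$ and $F_{2}$.

Modulo finitely many conjugates of elements of the two kernels, each $s\in S$ is
conjugate to $1$, to a single syllable, or to a word $a_{1}b_{1}\cdots a_{l}b_{l}$,
where the syllables are nontrivial in $A$ or $B$. In the last case, for most $z$
every syllable moves the point at which it is applied. The entry at such a $z$ is a
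nonempty reduced word in the $t$'s. We have thus obtained an approximation with
entries in a free group. Free groups belong to all the classes by (a) and (b), so
we conclude as in (a).

(d) Suppose that $q(F)$ is nontrivial and has finite abelianization. Choose a finite
set $S_{0}\subseteq\ker q$ such that $F/\ncl{S_{0}}$ has finite abelianization. In a
good enough approximation there is a point $z$ fixed by $S_{0}$ and moved by some
basis element. The leading character of the basis at $z$ is a nonzero homomorphism
$F\to\Z$ vanishing on $S_{0}$, which is impossible.
\end{proof}

\begin{theorem}\label{main}
Let $G=\langle X\mid w^{m}\rangle$, where $w\ne1$ is not a proper power and $m\ge1$.
Then $G$ is solvably sofic, and it is $p$-sofic if and only if $m$ is a power of $p$
\textup{(}including $m=1$\textup{)}.

Every torsion-free one-relator group, and every group having a reducible
presentation without proper powers, is tower-sofic. In particular it is $p$-sofic
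for every prime $p$.
\end{theorem}

This will be deduced from the following result.

\begin{theorem}\label{product}
Let $A,B$ be groups, $w=a_{1}b_{1}\cdots a_{l}b_{l}$ with $a_{r}\in A$, $b_{r}\in B$,
$l\ge1$, and let $G=(A*B)/\ncl{w^{m}}$ with $m\ge1$. Assume that there are
homomorphisms $A\to\bar A$ and $B\to\bar B$ to tower-sofic groups, under which no
$a_{r}$ or $b_{r}$ maps to $1$, and such that the image $\bar w\in\bar A*\bar B$ is not a
proper power. Then $G$ is approximable over $A*B*(\Z/m)$. Consequently:
\begin{enumerate}
\item if $A,B$ are tower-sofic and $m=1$, then $G$ is tower-sofic;
\item if $A,B$ are $p$-sofic and $m$ is a power of $p$, then $G$ is $p$-sofic;
\item if $A,B$ are solvably sofic, sofic or hyperlinear, then so is $G$.
\end{enumerate}
\end{theorem}

When $A$ and $B$ are tower-sofic we may take $\bar A=A$ and $\bar B=B$. The hypothesis
then says only that $w$ is cyclically reduced and is not a proper power.

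\begin{proof}[Proof of Theorems \ref{main} and \ref{product}]
The proof has five steps. In Step I we formulate a claim about approximate solutions
of one equation in one unknown. In Step II we construct actions which separate the
occurrences of the unknown at most points, and in Step III we solve the equation at
such points. These steps are combined in an induction in Step IV, and the theorems
are deduced in Step V.\medskip

\emph{Step} I. Models and equations.

In Steps I--IV we fix any homomorphisms
\[
\Lambda\overset{\pi}{\longrightarrow}G\longrightarrow\bar G
\]
such that $\pi$ is onto, $\bar G$ is torsion-free, and the composite factors through a
tower-sofic group $\bar\Lambda$.

A \emph{model} of $F$ with \emph{labelling} $\lambda\colon F\to G$ is a homomorphism
$\rho\colon F\to T_{n}(\Lambda)$, for some $n$, such that $\pi(\rho(s)[z])=\lambda(s)$ for
all $s$ and $z$. It suffices to check this on the basis. Note that
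\begin{equation}\label{faithful}
\lambda(s)\ne1\quad\Longrightarrow\quad\|\rho(s)\|=1 .
\end{equation}
We write $\bar\lambda$ for the composite of $\lambda$ with $G\to\bar G$. A new free
generator with any prescribed label can be added to a model \emph{trivially}: it
fixes all points and has a constant entry. We always label $F^{\sharp}$ by
$f|_{z}\mapsto\lambda(f)$, so that $s|_{z}$ has label $\lambda(s)$. Then $\rho^{\sharp}$
is a model, and models of $F^{\sharp}$ assemble to models of $F$.

Let $F$ be a free factor of $F^{+}$, possibly equal to it, and let $S\subseteq F$ be
finite. A model $\rho^{+}$ of $F^{+}$ is an \emph{$(S,\eps)$-extension} of $\rho$ if its
labelling extends that of $\rho$ and
\[
\|\rho^{+}(s)\|\le\|\rho(s)\|+\eps\qquad(s\in S).
\]
It need not agree with $\rho$ on $F$, and it may use more coordinates. In a succession
of extensions the errors add.

Consider a word
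\[
w=c_{0}x^{e_{1}}c_{1}\cdots x^{e_{k}}c_{k}\in F*\gen{x},\qquad
c_{r}\in F,\quad e_{r}=\pm1,\quad k\ge1 .
\]
The \emph{position} $y_{r}$ of the $r$-th occurrence of $x$ is the prefix
$c_{0}x^{e_{1}}\cdots c_{r-1}$ if $e_{r}=1$, and the prefix
$c_{0}x^{e_{1}}\cdots c_{r-1}x^{-1}$ if $e_{r}=-1$. Given
$\lambda\colon F*\gen{x}\to G$, we call $w$ an \emph{equation of degree $k$} over $F$ if
\[
\lambda(w)=1\quad\text{and}\quad
\bar\lambda(y_{1}),\dots,\bar\lambda(y_{k})\text{ are pairwise distinct}.
\]
This property is preserved by inverting $w$, by permuting it cyclically, and by
replacing the unknown $x$ with $xc$, where $c\in F$.

\begin{claim}
For every $k\ge1$ the following statement $(C_{k})$ holds. Let $w$ be an equation of
degree $k$ over $F$ with labelling $\lambda$, and let $\rho$ be a model of $F$ with
labelling $\lambda|_{F}$. For all finite $S\subseteq F$ and $\eps>0$, there is an
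$(S,\eps)$-extension $\rho^{+}$ of $\rho$ to $F*\gen{x}$, with labelling $\lambda$, such
that $\|\rho^{+}(w)\|\le\eps$.
\end{claim}

We record how equations behave under taking sections. Let $F*\gen{x}$ act on $\Z$ by
translations, through a homomorphism $\varphi$ to $\Z$. Write $x_{i}=x|_{i}$ for
$i\in\Z/N$. In the word $w|_{i}$, the $r$-th occurrence of $x$ becomes an occurrence of
\begin{equation}\label{rewrite}
x_{i+\varphi(y_{r})},\quad\text{with position }y_{r}|_{i},
\end{equation}
and this position has label $\lambda(y_{r})$. So $w|_{i}$ is again an equation in any
one of the unknowns occurring in it, the other unknowns being regarded as
coefficients.\medskip

\emph{Step} II. Interleaving two models.

\begin{lemma}\label{activate}
Every model $\rho$ of $F$ has an $(S,\eps)$-extension to $F$ in which each $s\in S$ with
$\bar\lambda(s)\ne1$ moves a set of density at least $1-\eps$.
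\end{lemma}

\begin{proof}
Take sections with respect to all $n$ coordinates, obtaining
$\rho^{\sharp}\colon F^{\sharp}\to\Lambda$. Approximate the composite
$F^{\sharp}\to\bar\Lambda$ in some $T_{n'}$, with error $\eps$ on all sections of elements
of $S$. Let $\sigma(h)\in T_{n'}(\Lambda)$ act by this approximation and have the constant
entry $\rho^{\sharp}(h)$. Then $\sigma$ is a model of $F^{\sharp}$.

If $z\notin\supp\rho(s)$, then $\rho^{\sharp}(s|_{z})=1$, and so
$\|\sigma(s|_{z})\|\le\eps$. If $\bar\lambda(s)\ne1$, then every $s|_{z}$ is nontrivial in
$\bar\Lambda$, and so $\sigma(s|_{z})$ moves a set of density at least $1-\eps$. Hence
$\hat\sigma$ is the required extension.
\end{proof}

\begin{lemma}\label{interleave}
Let $\rho_{1},\rho_{2}$ be models of $F_{1},F_{2}$, and let $S_{1},S_{2}$ be finite subsets
of these groups. Let $a_{1},\dots,a_{l}\in F_{1}$ and $b_{1},\dots,b_{l}\in F_{2}$, and
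suppose that some $a_{r}$ and some $b_{r'}$ have nontrivial image in $\bar G$. For every
$\eps>0$ there is a model of $F_{1}*F_{2}$ which is an $(S_{1},\eps)$-extension of
$\rho_{1}$ and an $(S_{2},\eps)$-extension of $\rho_{2}$, and which has the following
property. Outside a set of density at most $\eps$, the leading character $\chi$ of
$a_{1},b_{1},\dots,a_{l},b_{l}$ is defined and satisfies
\[
\sum_{r}\chi(a_{r})+\sum_{r}\chi(b_{r})=0 .
\]
\end{lemma}

\begin{proof}
Assume $\eps<1$. By Lemma \ref{activate} we may suppose that $\rho_{1}$ acts on $\Z^{n}$,
that $\rho_{2}$ acts on $\Z^{n'}$, and that some $a_{r}$ and some $b_{r'}$ move sets of
density at least $1-\eps/2$. The rest of the construction will preserve lengths
exactly.

For $u\in\Z^{n}$, let $i(u)$ be the first coordinate of $u$ changed by some $a_{r}$, with
$i(u)=n$ if there is none. Define $j(v)$ for $v\in\Z^{n'}$ in the same way, using the
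$b_{r}$. Put
\[
\alpha(u)=\sum_{r}d_{i(u)}(a_{r};u),\qquad \beta(v)=\sum_{r}d_{j(v)}(b_{r};v).
\]
Whether $i(u)=i$, and in that case the value $\alpha(u)$, depend only on
$u_{1},\dots,u_{i-1}$. The analogous statement holds for $j(v)$ and $\beta(v)$.

The new space has $n'$ consecutive blocks of coordinates. The $j$-th block is, in this
order,
\[
t_{j,1},\ u_{j,1},\ t_{j,2},\ u_{j,2},\ \dots,\ t_{j,n},\ u_{j,n},\ v_{j}.
\]
Write $u^{j}=(u_{j,1},\dots,u_{j,n})$ and $v=(v_{1},\dots,v_{n'})$. An element $a\in F_{1}$
changes only the block $j=j(v)$, by
\[
u^{j}\mapsto u^{j}a,\qquad
t_{j,i}\mapsto t_{j,i}+\beta(v)\,d_{i}(a;u^{j})\quad(1\le i\le n),
\]
and its entry is $\rho_{1}(a)[u^{j}]$. An element $b\in F_{2}$ acts by
\[
v\mapsto vb,\qquad
t_{j,i(u^{j})}\mapsto t_{j,i(u^{j})}-\alpha(u^{j})\,d_{j}(b;v)\quad(1\le j\le n'),
\]
and its entry is $\rho_{2}(b)[v]$.

Every displacement is periodic and depends only on earlier coordinates. The group
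$F_{1}$ does not change $v$, and $F_{2}$ does not change any $u^{j}$. So by
\eqref{cocycle} these formulas define homomorphisms, and hence a model of
$F_{1}*F_{2}$. A point lies in the support of $a$ exactly when
$u^{j(v)}\in\supp\rho_{1}(a)$, and in the support of $b$ exactly when
$v\in\supp\rho_{2}(b)$. Thus lengths are unchanged.

Outside a set of density at most $\eps$, some $b_{r}$ moves $v$ and some $a_{r}$ moves
$u^{j}$, where $j=j(v)$. At such a point put $i=i(u^{j})$, $\alpha=\alpha(u^{j})$ and
$\beta=\beta(v)$. None of the $a_{r},b_{r}$ changes a coordinate preceding $t_{j,i}$. The
displacements of $t_{j,i}$ are $\beta\,d_{i}(a_{r};u^{j})$ and $-\alpha\,d_{j}(b_{r};v)$,
and their sum is $\beta\alpha-\alpha\beta=0$. If one of them is nonzero, we are done.

Otherwise $\alpha=0$, because some $d_{j}(b_{r};v)$ is nonzero. The next coordinate,
$u_{j,i}$, is changed by some $a_{r}$ and by no $b_{r}$. It therefore gives the leading
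character, and the sum in question is $\alpha=0$.
\end{proof}

\emph{Step} III. Solving an equation where its occurrences are separated.

In this step $k\ge2$, and we assume $(C_{k'})$ for all $k'<k$.

\begin{lemma}\label{chain}
Let $w,\lambda,\rho$ be as in $(C_{k})$, with $\rho$ taking values in $T_{n}(\Lambda)$ and
$n\ge1$. Suppose that $d_{1}\rho$ extends to a homomorphism
$\varphi\colon F*\gen{x}\to\Z$ such that $\varphi(w)=0$ and the numbers $\varphi(y_{r})$
are not all equal. Then the conclusion of $(C_{k})$ holds, and in addition we can have
$d_{1}\rho^{+}=\varphi$.
\end{lemma}

\begin{proof}
Let $h^{+}$ and $h^{-}$ be the largest and the smallest of the $\varphi(y_{r})$, and put
$h=h^{+}-h^{-}$. Choose a common period $N$ for $\rho$ with $N>h$ and $h/N\le\eps/2$. Take
sections with respect to the action $\varphi$ on $\Z$, and add $x_{0},\dots,x_{h-1}$
trivially to the model $\rho^{\sharp}$ of $F^{\sharp}$.

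Let $h\le j<N$. By \eqref{rewrite}, the only unknowns which can occur in
$w|_{j-h^{+}}$ are $x_{j-h},\dots,x_{j}$. The unknown $x_{j}$ occurs at least once and
fewer than $k$ times. So this word is an equation of smaller degree in $x_{j}$ over
$F^{\sharp}*\gen{x_{0},\dots,x_{j-1}}$. Apply the Claim successively for
$j=h,\dots,N-1$. Each time use the error $\eps/(2N)$, and the finite set consisting of
the sections of $S$ and the equations already treated.

We obtain a model $\sigma$ of $F^{\sharp}*\gen{x_{0},\dots,x_{N-1}}$ such that
$\|\sigma(s|_{i})\|\le\|\rho^{\sharp}(s|_{i})\|+\eps/2$ for all $s\in S$ and all $i$, and
$\|\sigma(w|_{i})\|\le\eps/2$ for $N-h$ residues $i$. By \eqref{assemble},
$\rho^{+}=\hat\sigma$ has the required properties.
\end{proof}

Now let $\rho$ be a model of a free group containing $F*\gen{x}$. We say that a point
$z$ is \emph{split} for $w$ if, for some $j$, the points $z$ and $zw$ have the same first
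$j$ coordinates, while the points $zy_{1},\dots,zy_{k}$ do not all have the same first $j$
coordinates. Let $\delta(\rho,w)$ be the density of the points which are not split.

The next lemma treats several equations at once, since this is needed for its
induction.

\begin{lemma}\label{split}
Let $\rho$ be a model of $F*\gen{x^{(1)},\dots,x^{(t)}}$. For each $\nu$, let
$w^{(\nu)}\in F*\gen{x^{(\nu)}}$ be an equation of degree $k$ for the labelling of $\rho$.
For all finite $S\subseteq F$ and $\eps>0$ there is a model $\rho^{+}$, with the same
labelling, which is an $(S,\eps)$-extension of $\rho|_{F}$ and satisfies
\[
\|\rho^{+}(w^{(\nu)})\|\le\delta(\rho,w^{(\nu)})+\eps\qquad(1\le\nu\le t).
\]
\end{lemma}

\begin{proof}
We use induction on the number $n$ of coordinates of $\rho$. If $n=0$, no point is split
and we take $\rho^{+}=\rho$. Let $n\ge1$, and put $\varphi=d_{1}\rho$ and
$\eps'=\eps/(t+1)$. Each equation $w$ in the family is of one of three types:
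\begin{enumerate}
\item[(i)] $\varphi(w)=0$, and all the $\varphi(y_{r})$ have a common value $h$;
\item[(ii)] $\varphi(w)=0$, and the $\varphi(y_{r})$ are not all equal;
\item[(iii)] $\varphi(w)\ne0$.
\end{enumerate}

Take sections with respect to the first coordinate. For $w$ of type (i) with unknown
$x$, the word $w|_{i}$ is an equation of degree $k$ over $F^{\sharp}$ in the single unknown
$x_{i+h}$, by \eqref{rewrite}. Different pairs $(w,i)$ have different unknowns. Moreover,
$(i,z')$ is split for $w$ exactly when $z'$ is split for $w|_{i}$. Hence
\[
\delta(\rho,w)=\mean_{i}\ \delta(\rho^{\sharp},w|_{i}).
\]
Apply the induction hypothesis to all these equations, to the sections of $S$, and to
$\eps'$, and assemble the result. This gives an $(S,\eps')$-extension of $\rho|_{F}$ to
the group generated by $F$ and the unknowns of type (i). It acts on the first coordinate
by $\varphi$, and it gives each $w$ of type (i) length at most $\delta(\rho,w)+\eps'$.

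Next add the unknowns of type (ii) one at a time, by Lemma \ref{chain}. Each time use
the error $\eps'$, and enlarge $S$ by the equations already treated. The lemma remains
applicable, because the action on the first coordinate is still given by $\varphi$ after
each application.

Finally, add the unknowns of type (iii) trivially. For their equations
$\delta(\rho,w)=1$, so there is nothing to prove.
\end{proof}

\emph{Step} IV. Proof of the Claim.

We use induction on $k$. If $k=1$, the equation $c_{0}x^{\pm1}c_{1}=1$ has an exact
solution in $\rho(F)$. It has the right label because $\lambda(w)=1$. Let $k\ge2$, so that
Step III is available. There are two cases.\smallskip

\emph{Case} 1: two cyclically consecutive exponents $e_{r}$ are equal. After an inversion,
cyclic permutations and a substitution $x\mapsto xc$, we may assume that
\[
w=a_{1}x^{e_{1}}a_{2}x^{e_{2}}\cdots a_{k}x^{e_{k}},\qquad
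a_{r}\in F,\quad e_{1}=e_{2}=1,\quad a_{2}=1 .
\]
Then $y_{2}=y_{1}x$, so $\bar\lambda(x)\ne1$.

Some $\bar\lambda(a_{r})$ is nontrivial as well. Otherwise $\sum e_{r}=0$, since $\bar G$ is
torsion-free. An exponent $1$ would then be followed cyclically by an exponent $-1$, and
the two corresponding positions would have the same image in $\bar G$.

Apply Lemma \ref{interleave} to $\rho$, to any model of $\gen{x}$ with the given label, and
to the elements $a_{r}$ and $b_{r}=x^{e_{r}}$, with error $\eps/2$. Outside a set of density
at most $\eps/2$, the leading character $\chi$ satisfies $\chi(w)=0$. If all the
$\chi(y_{r})$ were equal, we would get first $\chi(x)=0$, then $\chi(a_{r})=0$ for $r\ge2$,
and finally $\chi(a_{1})=0$ from $\chi(w)=0$. But $\chi\ne0$. So all these points are split,
and Lemma \ref{split}, with error $\eps/2$, completes this case.\smallskip

\emph{Case} 2: the exponents alternate cyclically. We may assume that
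\begin{equation}\label{alternating}
w=a_{1}xb_{1}x^{-1}\cdots a_{l}xb_{l}x^{-1},\qquad k=2l .
\end{equation}
Here $y_{1}=a_{1}$, $y_{2}=y_{1}xb_{1}x^{-1}$ and $y_{k}=w$. Hence $a_{1}$ and $b_{1}$ have
nontrivial images in $\bar G$. We first prove a two-sided statement.

\begin{quote}
$(*)$ Let \eqref{alternating} be an equation over $F_{1}*F_{2}$, with $a_{r}\in F_{1}$ and
$b_{r}\in F_{2}$. Let $\rho_{1},\rho_{2}$ be models of $F_{1},F_{2}$ with the given labels.
For all finite $S_{1},S_{2}$ and $\eta>0$, there is a model of $F_{1}*F_{2}*\gen{x}$ with the
given labels which is an $(S_{i},\eta)$-extension of $\rho_{i}$ for $i=1,2$, and in which $w$
has length at most $\eta$.
\end{quote}

Indeed, apply Lemma \ref{interleave} with error $\eta/2$, and add $x$ trivially. Outside a
set of density at most $\eta/2$, the leading character satisfies $\chi(x)=0$ and
$\chi(w)=0$. The $\chi(y_{r})$ are the successive partial sums of
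$\chi(a_{1}),\chi(b_{1}),\dots,\chi(b_{l})$, and the last of them is $0$. As $\chi\ne0$, they
are not all equal. So these points are split, and Lemma \ref{split} gives $(*)$.

We return to the equation \eqref{alternating} over $F$. Let $F*\gen{x}$ act on $\Z$ by
$\varphi(F)=0$ and $\varphi(x)=1$, and take sections with a period $N\ge2/\eps$. Then
$F^{\sharp}$ is the free product of $N$ copies $F|_{i}$ of $F$, and
\[
w|_{i}=\prod_{r=1}^{l}\,(a_{r}|_{i})\,x_{i}\,(b_{r}|_{i+1})\,x_{i}^{-1}.
\]
Start with the model $\rho$ on $F|_{0}$. For $i=0,\dots,N-2$ in turn, apply $(*)$ to
$w|_{i}$, with
\[
F_{1}=F|_{0}*\cdots*F|_{i}*\gen{x_{0},\dots,x_{i-1}},\qquad F_{2}=F|_{i+1}.
\]
On $F_{1}$ use the model constructed so far, and on $F_{2}$ use $\rho$. Take
$\eta=\eps/(2N)$, and let the finite sets contain the relevant copies of $S$ and the
equations already treated. Finally, add $x_{N-1}$ trivially.

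The resulting model $\sigma$ satisfies $\|\sigma(s|_{i})\|\le\|\rho(s)\|+\eps/2$ for all
$s\in S$ and all $i$, and $\|\sigma(w|_{i})\|\le\eps/2$ for $i\ne N-1$. By
\eqref{assemble}, $\rho^{+}=\hat\sigma$ is as required. This proves the Claim.\medskip

\emph{Step} V. Deduction of the theorems.

In the situation of Theorem \ref{product}, put
\[
\Lambda=A*B*(\Z/m),\qquad \bar\Lambda=\bar A*\bar B,\qquad
\bar G=\bar\Lambda/\ncl{\bar w}.
\]
Let $\pi\colon\Lambda\to G$ be the natural map on $A$ and $B$, and let it send a generator
$c$ of $\Z/m$ to $w$. The composite $\Lambda\to G\to\bar G$ kills $c$ and factors through
$\bar\Lambda$, which is tower-sofic by Proposition \ref{basic}(c). By Proposition
\ref{basic}(d) and Howie's theorem, $\bar G$ is torsion-free and the $2l$ nonempty prefixes
of $\bar w$ are distinct in $\bar G$. So Steps I--IV apply. We show:

\begin{quote}
$(**)$ For every $q\colon F\to G$, every finite $S\subseteq\ker q$ and every $\eps>0$, there
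is a model of $F$ with labelling $q$ in which all elements of $S$ have length at most $\eps$.
\end{quote}

We may factor $q$ through a map $F_{1}*F_{2}\to G$ induced by maps $F_{1}\to A$ and
$F_{2}\to B$, where $F_{1},F_{2}$ contain lifts of the $a_{r},b_{r}$. We keep the same names
for these lifts and for their product $w$. If $F_{1},F_{2}$ are large enough, the image of
each element of $S$ is a product of conjugates of $w^{\pm m}$ and of elements of a finite set
\[
S_{0}\subseteq\ker(F_{1}\to A)\cup\ker(F_{2}\to B).
\]
So it suffices to find models of $F_{1}*F_{2}$ in which $w^{m}$ and the elements of $S_{0}$
are arbitrarily short.

The given maps, together with $\gamma\mapsto c$, define a model of
$F_{1}*F_{2}*\gen{\gamma}$ in $T_{0}(\Lambda)$. In it, $\gamma^{m}$ and the elements of $S_{0}$
have length zero. Give $x$ the label $1$. Then
\[
W=\gamma^{-1}a_{1}xb_{1}x^{-1}\cdots a_{l}xb_{l}x^{-1}
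\]
is an equation, because the images of its positions in $\bar G$ are the nonempty prefixes of
$\bar w$. For any $\eta>0$, the Claim gives a model $\rho$ in which $W$, $\gamma^{m}$ and the
elements of $S_{0}$ have length at most $\eta$.

Define $\rho'(a)=\rho(a)$ on $F_{1}$ and $\rho'(b)=\rho(xbx^{-1})$ on $F_{2}$. This is a model
with the right labelling, in which the elements of $S_{0}$ still have length at most $\eta$.
Since $\rho'(w)=\rho(\gamma W)$,
\[
\|\rho'(w^{m})\|\le\|\rho(\gamma^{m})\|+m\|\rho(W)\|\le(m+1)\eta .
\]
This proves $(**)$. By \eqref{faithful}, $G$ is approximable over $\Lambda$. The remaining
assertions of Theorem \ref{product} follow from Proposition \ref{basic}(a) and (c).

We turn to Theorem \ref{main}, and take $w$ cyclically reduced. If $w$ involves only one
generator, then $G$ is the free product of a free group and $\Z/m$. Otherwise, let $B$ be
generated by one of the letters of $w$ and let $A$ be free on the rest of $X$. Then Theorem
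\ref{product} applies to a conjugate of $w$, with $\bar A=A$ and $\bar B=B$. In both cases $G$
is solvably sofic, it is $p$-sofic if $m$ is a power of $p$, and it is tower-sofic if $m=1$.

Conversely, suppose that a prime $\ell\ne p$ divides $m$. The element $w$ has order $m$ in $G$
\cite{LS}, so $g=w^{m/\ell}$ has order $\ell$. In a $p$-group of permutations every element
has the same support as its $\ell$-th power. Hence no approximation by a $p$-group can make
$g^{\ell}$ short and $g$ long. The same fact about the order of $w$ shows that $m=1$ when $G$
is torsion-free.

Finally, the group of a finite reducible presentation without proper powers is obtained from
the trivial group by finitely many steps $\Gamma\mapsto\Gamma*\Z$ and
$\Gamma\mapsto(\Gamma*\Z)/\ncl{u}$, where $u$ is neither conjugate into $\Gamma$ nor a proper
power (see \cite{Ho1,So}). If $u$ is conjugate into $\Z$, the step does not change the group.
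Otherwise Theorem \ref{product}(1) applies. An infinite presentation gives the direct limit of
the groups of its finite subpresentations, and Proposition \ref{basic}(b) completes the proof.
\end{proof}

\section{Crossed products and an obstruction}

In this section we return to von Neumann algebras, and then indicate a limit of the method.
The models in $(**)$ carry exact labels, and this allows $G$ to act on a coefficient algebra.
For one-relator groups the cocycles of \cite{So} could be used in a similar way.

\begin{proposition}
Let $G$ and $\Lambda=A*B*(\Z/m)$ be as in Theorem \ref{product}, with $A,B$ countable. Let
$\theta$ be a trace-preserving action of $G$ on a separable tracial von Neumann algebra
$(M,\tau)$, and let $\Lambda$ act through $\pi$. If $M\rtimes\Lambda$ embeds into $R^{\omega}$,
then so does $M\rtimes G$.

In particular, $M\rtimes G$ embeds into $R^{\omega}$ for every trace-preserving action of a
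countable one-relator group on a separable injective tracial algebra $M$.
\end{proposition}

\begin{proof}
Let $\rho$ be a model of $F$ with labelling $q$. Its truncations have the same labels. Formula
\eqref{unitary} defines a unitary representation of $F$ in
$M_{\Omega}(\mathbb{C})\otimes(M\rtimes\Lambda)$, and for $y\in M$ we have
\begin{align*}
U(s)(1\otimes y)U(s)^{*}&=1\otimes\theta_{q(s)}(y),\\
\tau\bigl((1\otimes y)U(s)\bigr)&=\tau(y)\bigl(1-\|\rho_{N}(s)\|\bigr).
\end{align*}
By \eqref{faithful} and $(**)$, on any finite set of words $s$ the second expression can be made
arbitrarily close to $\tau(y)$ when $q(s)=1$, and it vanishes when $q(s)\ne1$. Exhausting $G$,
we obtain a trace-preserving $*$-homomorphism from the algebraic crossed product into an
ultraproduct of matrix algebras over $M\rtimes\Lambda$. It extends to an embedding of
$M\rtimes G$.

For a one-relator group, either $G$ itself or the group $\Lambda$ of Step V is a free product of
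cyclic groups. The crossed product of $M$ by such a group is a free product of injective
algebras amalgamated over $M$, and \cite{BDJ} applies.
\end{proof}

In view of Proposition \ref{basic}(d), one may ask whether all locally indicable groups are
tower-sofic. This would explain Theorem \ref{product}(1), but it is false. Groups of the
following kind were used by Witte Morris \cite{Mo} for a related question about orders.

\begin{proposition}
Let $H$ be the free subgroup of $\mathrm{SL}_{2}(\Z)$ generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The locally indicable group
$\Z^{2}\rtimes H$ is not tower-sofic.
\end{proposition}

\begin{proof}
Let $e_{1},e_{2}$ be the basis of $\Z^{2}$. For each of the two generators $f$ of $H$ there are
relations $fe_{i}f^{-1}=v_{i}$, where $v_{i}$ is a word in $e_{1},e_{2}$. Suppose that, in an
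approximation in $T_{n}$, these four relators have length at most $\eps$ and $e_{1}$ has length
at least $1-\eps$. At a point $z$ moved by $e_{1}$ or $e_{2}$, let
$\chi_{z}\in\operatorname{Hom}(\Z^{2},\Z)\setminus\{0\}$ be their leading character.

If $z$ is also fixed by the relators, then $(zf)e_{i}=(zv_{i})f$. An element of $T_{n}$ preserves
the first coordinate in which two points differ, and also their difference in that coordinate.
Hence $\chi_{zf}(e_{i})=\chi_{z}(v_{i})$, that is, $\chi_{zf}=\chi_{z}\circ f$. Since $f$
preserves density, the distribution of $\chi_{z}$ is invariant under both generators of $H$ up
to $O(\eps)$ in total variation.

If this were possible for all $\eps$, there would be an $H$-invariant mean on
$\operatorname{Hom}(\Z^{2},\Z)\setminus\{0\}$. The stabilizers of this action are cyclic, so $H$
would be amenable, a contradiction.
\end{proof}

\begin{remark}
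Two stronger statements are not settled here. The first is that a one-relator product of
arbitrary sofic locally indicable groups is sofic. We need the tower-sofic quotients in Lemma
\ref{activate}, and the last proposition shows that one cannot always take the factors
themselves. The second is Arzhantseva's question whether every one-relator group is residually
amenable (see \cite{FW}). Our approximating groups are nilpotent or solvable, but the relator
fails at the residues omitted in Lemma \ref{chain} and in Case 2 of Step IV, so we do not obtain
quotients of the group.
\end{remark}

\end{document}
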